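\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bI}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\title{Rectangle conditions for multipliers of $H^1$ on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We characterize the coefficient multipliers from the Hardy space $H^1$ of
the polydisc into $\ell^q$, for every $1<q<\infty$ and any number of
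variables. The criterion is the rectangular form of the one-variable
condition of Fefferman and Sledd--Stegenga. The open sets that enter the
definition of product BMO are not needed. We also characterize the measures
$\mu$ for which the Fourier transform maps a Euclidean product Hardy space
into $L^q(\mu)$, and we reduce the boundedness of multipliers from $H^1$ to
$H^q$ to a test on single rectangles. At $q=1$ we obtain the criterion only
up to a power of the double logarithm of the degree, and we show that its
Walsh analogue is false.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A sequence $\lambda$ is a coefficient multiplier from $H^1$ to $\ell^q$ if
$(\lambda_n\widehat f(n))\in\ell^q$ for every $f\in H^1$. On the disc the
basic examples come from the inequalities of Hardy and Paley, and all
multipliers are known. For $1\le q<2$ they are the sequences with
\[
 \sup_{N\ge1}\ \sum_{k\ge1}
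 \Bigl(\sum_{kN\le n<(k+1)N}|\lambda_n|^q\Bigr)^{2/(2-q)}<\infty .
\]
The case $q=1$ is a theorem of C.~Fefferman; see Sledd and Stegenga
\cite{SS}, who also treat measures on $\RR^n$. For $q\ge2$ the condition is
that the inner sums be bounded.

On the polydisc, Oberlin \cite{Oberlin} found the multipliers into $\ell^2$.
For $1\le q<2$ we know of no corresponding characterization in the
literature. Pawlewicz \cite{Pawlewicz} studies the two-parameter Euclidean
problem with target $L^1$, and Rzeszut \cite{Rzeszut} proves a version of
Fefferman's theorem for Hardy martingales. The one-variable proof tests the
multiplier on atoms supported in intervals. In several parameters the atoms
live on arbitrary open sets \cite{CF}, and Carleson's example
\cite{Carleson} shows that rectangles do not suffice. The criterion of
R.~Fefferman \cite{RF} permits a test on rectangles for operators with
additional decay, but it does not extend to three parameters \cite{Journe}.
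Weak factorization of $H^1$ is not available either: it has recently been
shown to fail on every polydisc of dimension at least two \cite{Weak}.

We prove that the rectangle condition is nevertheless the right one for all
$q>1$. For $1<q<2$ and every $d$, a sequence $(\lambda_n)_{n\in\NN^d}$ is a
multiplier from $H^1(\TT^d)$ to $\ell^q$ if and only if
\[
 \sup_{N}\ \sum_{k\in\NN^d}
 \Biggl(\sum_{\substack{k_iN_i\le n_i<(k_i+1)N_i\\ 1\le i\le d}}
 |\lambda_n|^q\Biggr)^{2/(2-q)}<\infty,
\]
where $N_1,\dots,N_d$ run independently over the powers of two.

The reason is a gain that appears on the dual side. An element of
$\ell^{q'}$ defines a probability measure on the set of dyadic scales, and
the rectangle estimate improves by a power of that measure when it is
restricted to a subset of the scales. We show that an improvement of this
kind forces the full Carleson embedding. The proof applies the bisection
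argument of Rademacher--Menshov and Christ--Kiselev \cite{CK} to the scale
parameter in each variable.

Section~\ref{sec:coefficients} contains the embedding lemma, the
characterization, and its extensions to mixed norms and to Euclidean
product spaces. Section~\ref{sec:Hq} deals with multipliers into $H^q$.
Appendix~\ref{app:duality} derives the form of $H^1$--BMO duality that we
use from the one-variable multiplier theorem. The endpoint $q=1$ is not
settled here. Appendix~\ref{app:endpoint} proves the estimate that our
method gives there and shows that no argument valid also for Walsh series
can reach the endpoint.

\section{Coefficient multipliers on the polydisc}\label{sec:coefficients}

Let $\TT=\RR/\ZZ$, $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$, and write
$z^n=e^{2\pi i n\cdot x}$. We denote by $H^p$ the space of functions in
$L^p(\TT^d)$ with spectrum in $\NN^d$. Multiplication by $z_1\cdots z_d$
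maps the usual Hardy space of the polydisc isometrically onto this space.
Multiplier norms may be computed on polynomials, which are dense.
Inequalities between multi-indices are read coordinatewise, and
$q'=q/(q-1)$.

For $j,B\in\NN_0^d$ put
\[
 \Delta_j=\prod_{i=1}^d[2^{j_i},2^{j_i+1}),\qquad
 \cQ_B=\Bigl\{\prod_{i=1}^d[k_i2^{B_i},(k_i+1)2^{B_i}):k\in\NN^d\Bigr\}.
\]
Each $Q\in\cQ_B$ lies in one block $\Delta_j$ with $j\ge B$, and each such
block is a union of rectangles from $\cQ_B$. With $N_i=2^{B_i}$, the
normalized Dirichlet kernel and the Fej\'er kernel are
\[
 D_B=\prod_{i=1}^dN_i^{-1/2}\sum_{m=0}^{N_i-1}z_i^m,\qquad
 K_B=|D_B|^2,\qquad
 \widehat K_B(m)=\prod_{i=1}^d\Bigl(1-\frac{|m_i|}{N_i}\Bigr)_+ .
\]
For a finite family $b=(b_j)$ of bounded functions define
\[
 \Pi(b)=\sup_{\|\varphi\|_2\le1}
 \Bigl(\sum_j\|b_j\,(K_j*\varphi)\|_2^2\Bigr)^{1/2}.
\]
If each $b_j$ has spectrum in $\Delta_j$, then
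\begin{equation}\label{eq:duality}
 \Bigl|\Bigl\langle f,\sum_jb_j\Bigr\rangle\Bigr|
 \le C_d\|f\|_1\,\Pi(b),\qquad f\in H^1 .
\end{equation}
This is a version of the Chang--Fefferman duality inequality. It is proved
in Appendix~\ref{app:duality}.

\subsection{Bisection of scales and Carleson embedding}
If $w\ge0$ and the spectrum of $\varphi$ lies in $\prod_i[-N_i,N_i]$, then
\begin{equation}\label{eq:bandlimited}
 \int w|\varphi|^2\le C_d\|K_B*w\|_\infty\|\varphi\|_2^2 .
\end{equation}
To see this, let $k_N(x)=\sin^2(\pi Nx)/(N\sin^2\pi x)$ and
$v_N=2k_{2N}-k_N$. Then $\widehat v_N=1$ on $[-N,N]$ and $\|v_N\|_1\le3$.
For $|x|\le1/2$,
\[
 |v_N(x)|\le\frac{C}{N(|x|+1/(2N))^2}
 \le C\pi^2\bigl(k_N(x)+k_N(x+1/(2N))\bigr),
\]
where the second inequality uses $\sin^2+\cos^2=1$. Let $V$ be the tensor
product of the $v_{N_i}$. Since $\varphi=V*\varphi$, Cauchy--Schwarz gives
$|\varphi|^2\le3^d|V|*|\varphi|^2$. The kernel $|V|$ is even and is
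dominated by a constant times a sum of $2^d$ translates of $K_B$, and
\eqref{eq:bandlimited} follows.

A bound for $K_B*\sum_{j\ge B}|b_j|^2$, uniform in $B$, is the Carleson
condition on rectangles. By itself it does not control $\Pi(b)$ when
$d\ge2$. The next lemma shows that it does once it improves on small sets
of scales.

\begin{lemma}[Embedding from rectangles]\label{lem:embedding}
Let $\cJ\subset\NN_0^d$ be finite, let $b=(b_j)_{j\in\cJ}$ be bounded
functions, and let $\omega$ be a probability measure on $\cJ$. Suppose that
$0<\gamma\le1$ and
\begin{equation}\label{eq:gain}
 \Bigl\|K_B*\sum_{j\in E}|b_j|^2\Bigr\|_\infty^{1/2}\le A\,\omega(E)^\gamma
\end{equation}
for all $B\in\NN_0^d$ and all $E\subset\{j\in\cJ:j\ge B\}$. Then
$\Pi(b)\le C_d\gamma^{-d}A$.
\end{lemma}
\begin{proof}
If $\omega(\{j\})=0$, then $b_j=0$ by \eqref{eq:gain}. We may therefore
assume that every point of $\cJ$ has positive mass.

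Fix a coordinate $i$. For $s\in\NN_0$ put $x_s=\omega\{j:j_i<s\}$. If $t$
is the $i$th coordinate of an element of $\cJ$, then $x_{t+1}>x_t$, and we
put $y_t=(x_t+x_{t+1})/2\in(0,1)$. For such $t$,
\[
 s\le t\quad\Longleftrightarrow\quad x_s<y_t .
\]
For a dyadic interval $I\subset[0,1)$ with left half $I_-$ and right half
$I_+$, define
\[
 S_I^i=\{s:x_s\in I_-\},\qquad T_I^i=\{t:y_t\in I_+\},
\]
and discard $I$ if either set is empty. Given $0\le x<y<1$, exactly one
dyadic interval has $x\in I_-$ and $y\in I_+$. Hence the products
$S_I^i\times T_I^i$ partition the set of pairs $s\le t$.

Let $s\in S_I^i$ and $t\in T_I^i$. Then $x_t\ge x_s\ge\inf I$, and
consequently $x_{t+1}=2y_t-x_t<\inf I+2|I|$. The intervals $[x_t,x_{t+1})$
are disjoint, and their lengths are the masses of the sets $\{j_i=t\}$. Thus
\begin{equation}\label{eq:mass}
 \omega\{j:j_i\in T_I^i\}\le2|I| .
\end{equation}

Now let $\bI=(I_1,\dots,I_d)$ consist of one retained interval for each
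coordinate, and set
\[
 S_\bI=\prod_iS_{I_i}^i,\qquad T_\bI=\cJ\cap\prod_iT_{I_i}^i .
\]
We say that $\bI$ has level $l\in\NN_0^d$ if $|I_i|=2^{-l_i}$ for all $i$.
At a fixed level the sets $S_\bI$ are pairwise disjoint, and so are the
sets $T_\bI$. By \eqref{eq:mass},
$\omega(T_\bI)\le2^{1-\max_i l_i}$.

In one variable put $L_0=k_1$ and $L_s=k_{2^s}-k_{2^{s-1}}$ for $s\ge1$.
For $s\in\NN_0^d$ let $L_s$ be the tensor product. Then
\[
 K_j=\sum_{s\le j}L_s,\qquad \widehat L_s\ge0,\qquad
 \sum_s\widehat L_s\le1 .
\]
Given $\varphi\in L^2$, let $\varphi_\bI=\sum_{s\in S_\bI}L_s*\varphi$.
The partition above and Plancherel's theorem give
\begin{equation}\label{eq:decomposition}
 K_j*\varphi=\sum_{\bI:\,j\in T_\bI}\varphi_\bI\quad(j\in\cJ),\qquad
 \sum_{\bI\text{ of level }l}\|\varphi_\bI\|_2^2\le\|\varphi\|_2^2 .
\end{equation}
For a given $\bI$ take $B_i=\max S_{I_i}^i$. The spectrum of $\varphi_\bI$
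lies in $\prod_i[-2^{B_i},2^{B_i}]$, while $j\ge B$ for every $j\in T_\bI$.
We may therefore apply \eqref{eq:bandlimited} and \eqref{eq:gain} with
$E=T_\bI$. Summing over one level, we obtain
\begin{equation}\label{eq:level}
 \Bigl(\sum_{\bI\text{ of level }l}\ \sum_{j\in T_\bI}
 \|b_j\varphi_\bI\|_2^2\Bigr)^{1/2}
 \le C_dA\,2^{-\gamma\max_i l_i}\|\varphi\|_2 .
\end{equation}
Each $j$ belongs to at most one $T_\bI$ at each level. By
\eqref{eq:decomposition} and Minkowski's inequality,
\[
 \Pi(b)\le C_dA\sum_{l\in\NN_0^d}2^{-\gamma(l_1+\dots+l_d)/d}
 =C_dA\,(1-2^{-\gamma/d})^{-d}\le C_dA\,(2d/\gamma)^d . \qedhere
\]
\end{proof}

\subsection{The theorem for \texorpdfstring{$\ell^q$}{lq}}
Define $\rho(q)\in[2,\infty]$ by $1/\rho(q)=\max\{1/q-1/2,0\}$, and put
\[
 F_q(\lambda)=\sup_{B\in\NN_0^d}
 \Bigl\|\bigl(\|\lambda\|_{\ell^q(Q)}\bigr)_{Q\in\cQ_B}\Bigr\|_{\ell^{\rho(q)}} .
\]
The norm of a diagonal operator from $\ell^2$ to $\ell^q$ is the
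$\ell^{\rho(q)}$ norm of its entries. Hence
\begin{equation}\label{eq:diagonal}
 F_q(\lambda)=\sup_B\ \sup_{a}\
 \Bigl\|\lambda\sum_{Q\in\cQ_B}a_Q\one_Q\Bigr\|_{\ell^q},
\end{equation}
where $a$ runs over the finitely supported nonnegative sequences with
$\|a\|_2\le1$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $1<q<\infty$. A sequence $\lambda$ on $\NN^d$ is a
multiplier from $H^1$ to $\ell^q$ if and only if $F_q(\lambda)<\infty$.
Its norm satisfies
\[
 2^{-d}F_q(\lambda)\le\|\lambda\|_{H^1\to\ell^q}\le C_d\,(q')^d\,F_q(\lambda).
\]
\end{theorem}

\begin{proof}
For the lower bound fix $B$, put $N_i=2^{B_i}$, and index the rectangles
$Q_k\in\cQ_B$ by $k\in\NN^d$. For $a$ as in \eqref{eq:diagonal} let
\[
 u=\sum_ka_k\,z_1^{k_1N_1}\cdots z_d^{k_dN_d},\qquad
 f=K_B\,u\prod_{i=1}^d(1+z_i^{N_i}).
\]
In one variable, $z^{kN}(1+z^N)k_N$ has nonnegative coefficients. They
vanish at $n\le(k-1)N$ and equal $1$ on $[kN,(k+1)N]$. Thus $f\in H^1$ and
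$\widehat f\ge a_k$ on $Q_k$. The characters occurring in $u$ are
orthonormal for the probability measure $K_B\,dx$, so
\[
 \|f\|_1\le2^d\Bigl(\int|u|^2K_B\Bigr)^{1/2}\le2^d .
\]
Now \eqref{eq:diagonal} gives the lower bound. This part of the proof also
applies to $q=1$.

For the upper bound let $f\in H^1$ be a polynomial. Choose a finitely
supported $c$ with $\|c\|_{q'}=1$ and
$\|\lambda\widehat f\|_q=\sum_n\lambda_n\widehat f(n)\overline{c_n}$. Set
\[
 b_j=\sum_{n\in\Delta_j}\overline{\lambda_n}c_nz^n,\qquad
 \omega(\{j\})=\sum_{n\in\Delta_j}|c_n|^{q'},\qquad
 \beta_n=|\lambda_nc_n| .
\]
Then $\|\lambda\widehat f\|_q=\langle f,\sum_jb_j\rangle$, and $\omega$ is a
probability measure with finite support. We verify \eqref{eq:gain}.

Fix $B$ and $y\in\TT^d$. Let $\delta$ be the modulus of the Fourier
transform of $\overline{D_B}$. It is a unit vector of $\ell^2(\ZZ^d)$
supported in $\prod_i(-N_i,0]$. The functions $(\beta\one_Q)*\delta$,
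$Q\in\cQ_B$, have supports that overlap at most $2^d$ times, and their norms
are at most $\beta(Q)=\sum_{n\in Q}\beta_n$. For $j\ge B$ it follows that
\begin{equation}\label{eq:one-block}
 (K_B*|b_j|^2)(y)=\bigl\|b_j\,\overline{D_B(\cdot-y)}\bigr\|_2^2
 \le\|(\beta\one_{\Delta_j})*\delta\|_2^2
 \le2^d\sum_{\substack{Q\in\cQ_B\\ Q\subset\Delta_j}}\beta(Q)^2 .
\end{equation}
Let $E\subset\{j\ge B\}$ and $\Delta_E=\bigcup_{j\in E}\Delta_j$. By
H\"older's inequality and \eqref{eq:diagonal},
\begin{equation}\label{eq:holder}
 \Bigl(\sum_{Q\subset\Delta_E}\beta(Q)^2\Bigr)^{1/2}
 =\sup_a\sum_{Q\subset\Delta_E}a_Q\beta(Q)
 \le F_q(\lambda)\|c\one_{\Delta_E}\|_{q'}
 =F_q(\lambda)\,\omega(E)^{1/q'} .
\end{equation}
Thus \eqref{eq:gain} holds with $A=2^{d/2}F_q(\lambda)$ and $\gamma=1/q'$.
Lemma~\ref{lem:embedding} and \eqref{eq:duality} give the upper bound.
\end{proof}

\subsection{Mixed norms and Euclidean product spaces}
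Only the summation over the blocks $\Delta_j$ needs an exponent greater
than one. For $1\le q,s<\infty$ let
\begin{align*}
 \|u\|_{\ell(q,s)}&=\Bigl(\sum_j\|u\|_{\ell^q(\Delta_j)}^s\Bigr)^{1/s},\\
 F_{q,s}(\lambda)&=\sup_B\Bigl\|\Bigl(
 \bigl\|(\|\lambda\|_{\ell^q(Q)})_{Q\in\cQ_B,\,Q\subset\Delta_j}
 \bigr\|_{\ell^{\rho(q)}}\Bigr)_{j\ge B}\Bigr\|_{\ell^{\rho(s)}} .
\end{align*}

\begin{corollary}\label{cor:mixed}
For $1\le q<\infty$ and $1<s<\infty$,
\[
 2^{-d}F_{q,s}(\lambda)\le\|\lambda\|_{H^1\to\ell(q,s)}
 \le C_d\,(s')^dF_{q,s}(\lambda).
\]
\end{corollary}
\begin{proof}
Apply the formula for diagonal operators inside each block and then across
the blocks. This shows that \eqref{eq:diagonal} holds for $F_{q,s}$ with the
norm of $\ell(q,s)$, and the same test functions give the lower bound. For
the upper bound take $c$ of norm one in the dual space $\ell(q',s')$ and put
$\omega(\{j\})=\|c\|_{\ell^{q'}(\Delta_j)}^{s'}$. Then \eqref{eq:one-block}
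is unchanged, and the right side of \eqref{eq:holder} becomes
$F_{q,s}(\lambda)\omega(E)^{1/s'}$.
\end{proof}

Next let $\RR^n=\RR^{n_1}\times\dots\times\RR^{n_d}$. The product Hardy
space $H^1_{\mathrm{prod}}$ has the norm $\sum_R\|Rf\|_1$. Here
$R=R^{(1)}\cdots R^{(d)}$, and each $R^{(i)}$ is the identity or a Riesz
transform in the $i$th variable; see \cite{LPPW} for equivalent norms. For
$B\in\ZZ^d$ we now let $\cQ_B$ consist of the products of half-open dyadic
cubes $Q_i\subset\RR^{n_i}$ of side $2^{B_i}$ that are not contained in
$[-2^{B_i},2^{B_i})^{n_i}$.

\begin{theorem}\label{thm:euclidean}
Let $1<q<\infty$, and let $\mu$ be a positive Borel measure on
$\prod_i(\RR^{n_i}\setminus\{0\})$. The best constant in
$\|\widehat f\|_{L^q(\mu)}\le C\|f\|_{H^1_{\mathrm{prod}}}$ lies between
$c_nF_q(\mu)$ and $C_n(q')^dF_q(\mu)$, where
\[
 F_q(\mu)=\sup_{B\in\ZZ^d}
 \bigl\|(\mu(Q)^{1/q})_{Q\in\cQ_B}\bigr\|_{\ell^{\rho(q)}} .
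\]
\end{theorem}
\begin{proof}
Both quantities are invariant under dyadic dilations of $\mu$ in each
factor. For the lower bound we may thus take $B=0$. Choose
$0\le\eta\in C_c^\infty((-1/2,3/2)^n)$ with $\eta=1$ on $[0,1]^n$. For a
finitely supported $a\ge0$ put $\widehat f=\sum_Qa_Q\eta(\cdot-\xi_Q)$, where
$\xi_Q$ is the lower corner of $Q$. On the support of $\widehat f$ we have
$|\xi_i|\ge1/2$ for all $i$, so the symbol of each $R$ has bounded
derivatives there. Hence
\[
 \|Rf\|_1\le C_n\|\widehat{Rf}\|_{W^{n,2}}\le C_n\|a\|_2 .
\]
Since $\widehat f\ge a_Q$ on $Q$, the lower bound follows.

For the upper bound use the blocks
\[
 \Delta_j=\prod_i\bigl([-2^{j_i+1},2^{j_i+1})^{n_i}
 \setminus[-2^{j_i},2^{j_i})^{n_i}\bigr),\qquad j\in\ZZ^d,
\]
which have finite measure when $F_q(\mu)<\infty$. It suffices to estimate
$\int\widehat f\,\overline c\,d\mu$ for $\|c\|_{L^{q'}(\mu)}=1$, with $c$
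supported in finitely many blocks. After a dilation these blocks have
$j\in\NN_0^d$. Set
\[
 b_j(x)=\int_{\Delta_j}c(\xi)e^{2\pi ix\cdot\xi}\,d\mu(\xi),\qquad
 \omega(\{j\})=\int_{\Delta_j}|c|^{q'}d\mu,\qquad \beta=|c|\mu .
\]
Let $\widehat D_B$ be the $L^2$-normalized indicator of
$\prod_i[0,2^{B_i})^{n_i}$, and let $K_B=|D_B|^2$. The proofs of
\eqref{eq:bandlimited} and Lemma~\ref{lem:embedding} apply to these kernels,
with $k_N(x)=\sin^2(\pi Nx)/(N\pi^2x^2)$ in each real coordinate and with
$L_s$ formed in each factor $\RR^{n_i}$. Inequality \eqref{eq:one-block}
holds with $2^n$ in place of $2^d$, and \eqref{eq:holder} holds with
$F_q(\mu)$. Therefore $\Pi(b)\le C_n(q')^dF_q(\mu)$. Since
$\int\widehat f\,\overline c\,d\mu=\langle f,\sum_jb_j\rangle$, the Euclidean
form of \eqref{eq:duality}, given in Remark~\ref{rem:euclidean}, finishes
the proof.
\end{proof}

\section{Multipliers into \texorpdfstring{$H^q$}{Hq}}\label{sec:Hq}

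We return to the polydisc and write
$T_\lambda f=\sum_n\lambda_n\widehat f(n)z^n$ for polynomials $f\in H^1$.
The density $|D_B|^2$ is concentrated on a rectangle with sides $2^{-B_i}$.
A product $D_Bh$, with $h$ in the unit ball of $H^2$, is therefore an
analytic counterpart of a rectangle atom. Put
\[
 A_q(\lambda)=\sup\bigl\{\|T_\lambda(D_Bh)\|_q:\ B\in\NN_0^d,\
 h\in H^2\text{ a polynomial},\ \|h\|_2\le1\bigr\}.
\]

\begin{theorem}\label{thm:Hq}
For $d\ge1$ and $1<q<\infty$,
\[
 A_q(\lambda)\le\|T_\lambda\|_{H^1\to H^q}\le C_{q,d}\,A_q(\lambda).
\]
\end{theorem}

No decay of $T_\lambda(D_Bh)$ away from the rectangle is assumed, and the
number of parameters is arbitrary.

\subsection{Proof by randomization}
Let $P_j$ be the Fourier projection onto $\Delta_j$, and let
$(\varepsilon_j)$ be independent random signs.

\begin{lemma}[A control measure in $L^p$]\label{lem:control}
Let $1<p<\infty$, let $g\in L^p(\TT^d)$, and let $\cJ\subset\NN_0^d$ be
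finite and nonempty. There is a probability measure $\omega$ on $\cJ$ such
that
\[
 \Bigl(\mathbb E\Bigl\|\sum_{j\in E}\varepsilon_jP_jg\Bigr\|_p^2\Bigr)^{1/2}
 \le C_{p,d}\,\omega(E)^{1/\max\{2,p\}}\|g\|_p,\qquad E\subset\cJ .
\]
\end{lemma}
\begin{proof}
Write $G_E=(\sum_{j\in E}|P_jg|^2)^{1/2}$ and $G=G_\cJ$. By the
Khintchine--Kahane inequality the left side is at most $C_p\|G_E\|_p$. The
Littlewood--Paley theorem \cite[Chapter XV]{Zygmund}, applied in each
variable, gives $\|G\|_p\le C_{p,d}\|g\|_p$. We may assume $G\ne0$, and define
\[
 \omega(E)=\|G\|_p^{-p}\int_{\{G>0\}}G_E^2\,G^{p-2}.
\]
If $p\ge2$, then $G_E^p\le G_E^2G^{p-2}$, and so
$\|G_E\|_p\le\omega(E)^{1/p}\|G\|_p$. If $p<2$, write
$G_E^p=(G_E^2G^{p-2})^{p/2}(G^p)^{1-p/2}$. H\"older's inequality then gives
$\|G_E\|_p\le\omega(E)^{1/2}\|G\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hq}]
The first inequality holds because $\|D_Bh\|_1\le\|h\|_2$. For the second,
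let $f\in H^1$ be a nonzero polynomial and let $\|g\|_{q'}=1$. Let $\cJ$
index the blocks that meet the spectrum of $f$, and put
\[
 b_j=\sum_{n\in\Delta_j}\overline{\lambda_n}\,\widehat g(n)z^n,
 \qquad j\in\cJ .
\]
Then $\langle T_\lambda f,g\rangle=\langle f,\sum_jb_j\rangle$. Let $\omega$
be the measure of Lemma~\ref{lem:control} for $p=q'$.

Fix $B$, a set $E\subset\{j\in\cJ:j\ge B\}$ and a point $y\in\TT^d$. Write
\[
 D^y=D_B(\cdot-y),\qquad b^\varepsilon=\sum_{j\in E}\varepsilon_jb_j,\qquad
 g^\varepsilon=\sum_{j\in E}\varepsilon_jP_jg,\qquad
 h=b^\varepsilon\,\overline{D^y}.
\]
Every frequency $n$ of $b^\varepsilon$ has $n_i\ge2^{B_i}$, and every
frequency $m$ of $D^y$ has $m_i<2^{B_i}$. Hence $h\in H^2$. Since $T_\lambda$
commutes with translations,
\[
 \|h\|_2^2=\langle D^yh,b^\varepsilon\rangle
 =\langle T_\lambda(D^yh),g^\varepsilon\rangle
 \le A_q(\lambda)\|h\|_2\|g^\varepsilon\|_{q'} .
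\]
Averaging over the signs gives
\[
 \Bigl(K_B*\sum_{j\in E}|b_j|^2\Bigr)(y)=\mathbb E\|h\|_2^2
 \le A_q(\lambda)^2\,\mathbb E\|g^\varepsilon\|_{q'}^2 .
\]
By Lemma~\ref{lem:control}, condition \eqref{eq:gain} holds with
$A=C_{q,d}A_q(\lambda)$ and $\gamma=1/\max\{2,q'\}$. We conclude by
Lemma~\ref{lem:embedding} and \eqref{eq:duality}.
\end{proof}

\paragraph{Weak products.}
The test function in the proof of Theorem~\ref{thm:main} also has the form
$D_Bh$, with $h=\overline{D_B}\,u\prod_i(1+z_i^{N_i})\in H^2$ and
$\|h\|_2\le2^d$. In both Theorem~\ref{thm:main} and Theorem~\ref{thm:Hq},
then, it is enough to test on products of two square-integrable analytic
functions. For $1<q<\infty$, the space $H^1$ and the weak product
$H^2\odot H^2$ therefore have the same multipliers into $\ell^q$ and into
$H^q$, although the two spaces differ when $d\ge2$ \cite{Weak}.

\appendix
\section{The area function and duality}\label{app:duality}

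The results of this appendix belong to the standard product theory
\cite{CF}. We derive them from the following theorem of Stein
\cite{Stein}: a sequence with $|m_n|+n|m_{n+1}-m_n|\le1$ for all $n$ is a
multiplier of $H^1(\TT)$, with norm at most an absolute constant.

Choose $\psi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$. For a
polynomial $f\in H^1$ and $j\in\NN_0^d$ define $f_j$ by
$\widehat{f_j}(n)=\widehat f(n)\prod_i\psi(2^{-j_i}n_i)$. With
$Y=[-1/2,1/2]^d$ and $2^{-j}y=(2^{-j_i}y_i)_i$, put
\[
 M_ju(x)=\int_Yu(x-2^{-j}y)\,dy,\qquad
 S=\Bigl(\sum_jM_j|f_j|^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:area}
We have $\|S\|_1\le C_d\|f\|_1$.
\end{lemma}
\begin{proof}
For $|y|\le1/2$, $\alpha\in\{0,1\}$ and signs $\varepsilon_t$, the function
\[
 m(\xi)=\sum_{t\ge0}\varepsilon_t\,\psi(2^{-t}\xi)\,
 \partial_y^\alpha e^{-2\pi i2^{-t}\xi y}
\]
satisfies $|m(\xi)|+|\xi m'(\xi)|\le C$. Apply Stein's theorem in each
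variable, with an independent family of signs in each, and then apply
Khintchine's inequality in $L^1$ a total of $d$ times. For the
$\ell^2$-valued function $\Gamma(x,y)=(f_j(x-2^{-j}y))_j$ this gives
\[
 \int_{\TT^d}\|\partial_y^\alpha\Gamma(x,y)\|_{\ell^2}\,dx\le C_d\|f\|_1,
 \qquad y\in Y,\ \alpha\in\{0,1\}^d .
\]
By the fundamental theorem of calculus in each coordinate of $y$,
\[
 S(x)\le\sup_{y\in Y}\|\Gamma(x,y)\|_{\ell^2}
 \le\sum_{\alpha\in\{0,1\}^d}\int_Y\|\partial_y^\alpha\Gamma(x,y)\|_{\ell^2}\,dy .
\]
Integration in $x$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:duality}]
It suffices to consider polynomials $f$. Let
$\varphi=(S+\epsilon)^{1/2}$ with $\epsilon>0$. Jensen's inequality gives
$(M_j\varphi)^{-2}\le M_j(\varphi^{-2})$, and $M_j$ is symmetric. Hence
\[
 \sum_j\int\frac{|f_j|^2}{(M_j\varphi)^2}
 \le\int\frac{S^2}{S+\epsilon}\le\|S\|_1 .
\]
Since $k_N(x)\ge4N/\pi^2$ for $|x|\le1/(2N)$, we also have
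$M_j\varphi\le(\pi/2)^{2d}K_j*\varphi$. Finally,
$\langle f,b_j\rangle=\langle f_j,b_j\rangle$. By Cauchy--Schwarz,
\[
 \Bigl|\sum_j\langle f_j,b_j\rangle\Bigr|
 \le\|S\|_1^{1/2}\Bigl(\sum_j\|b_jM_j\varphi\|_2^2\Bigr)^{1/2}
 \le C_d\|S\|_1^{1/2}\,\Pi(b)\,\|\varphi\|_2 .
\]
Let $\epsilon\to0$ and apply Lemma~\ref{lem:area}.
\end{proof}

\begin{remark}[Euclidean product spaces]\label{rem:euclidean}
In the setting of Theorem~\ref{thm:euclidean}, take $Y=[-1/2,1/2]^n$ and
functions $\psi_i\in C_c^\infty(\RR^{n_i}\setminus\{0\})$ equal to $1$ on
$[-2,2)^{n_i}\setminus[-1,1)^{n_i}$. The symbols $m$ then satisfy the Mikhlin
estimates of all orders, so they are uniformly bounded multipliers of
$H^1(\RR^{n_i})$ \cite{FS}. They commute with the Riesz transforms in the
other variables and are therefore bounded on $H^1_{\mathrm{prod}}$. The two
proofs above, with $\varphi=(S+\epsilon e^{-|x|})^{1/2}$, give
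\eqref{eq:duality} with $C_n\|f\|_{H^1_{\mathrm{prod}}}$ in place of
$C_d\|f\|_1$.
\end{remark}

\section{The endpoint \texorpdfstring{$q=1$}{q=1}}\label{app:endpoint}

\subsection{An estimate on the polydisc}
Since $F_{1,s}\le F_1$, Corollary~\ref{cor:mixed} shows that the condition
$F_1(\lambda)<\infty$ gives a multiplier into $\ell(1,s)$ for every $s>1$.
For $s=1$ the method has the following loss.

\begin{corollary}
If $\lambda$ is supported in $J$ of the blocks $\Delta_j$, then
\[
 2^{-d}F_1(\lambda)\le\|\lambda\|_{H^1\to\ell^1}
 \le C_d\log^d(2+J)\,F_1(\lambda).
\]
For $\lambda$ supported in $[1,N]^d$, with $N\ge16$, the factor on the right
is at most $C_d(\log\log N)^d$.
\end{corollary}
\begin{proof}
Follow the proof of Theorem~\ref{thm:main} with $\|c\|_\infty\le1$, and let
$\omega$ be uniform on the $J$ indices. Then \eqref{eq:gain}, and hence
\eqref{eq:level}, holds with $\gamma=0$. If $s\le t$, then
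$y_t-x_s\ge1/(2J)$. Every retained interval is therefore longer than
$1/(2J)$, and at most $\log_2^d(4J)$ levels occur.
\end{proof}

\subsection{A counterexample for Walsh series}
Let $G=\{0,1\}^{\NN_0}$ and $r_u(x)=(-1)^{x_u}$. The Walsh function $w_n$ is
the product of the $r_u$ over the positions $u$ of the nonzero binary digits
of $n$. For $f$ on $G^2$ with Walsh spectrum in $\NN^2$, the dyadic product
Hardy norm is $\|f\|_{H^1_W}=\|(\sum_j|P_jf|^2)^{1/2}\|_1$. The proof of
Theorem~\ref{thm:main} carries over to this space when conditional
expectations replace $M_j$ and convolution with $K_j$. Its endpoint is
false. We use Tao's form \cite{Tao} of Carleson's example, with the
observation that it has nonnegative Walsh coefficients.

\begin{theorem}
For every $m$ there are a finitely supported $\lambda\ge0$ with
$F_1(\lambda)\le1$ and a Walsh polynomial $f\ne0$ such that
\[
 \sum_n\lambda_n|\widehat f(n)|\ge\tfrac12\sqrt{m+4}\,\|f\|_{H^1_W}.
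\]
\end{theorem}
\begin{proof}
We construct a set $\cJ_m\subset\NN_0^2$ of $2^m$ indices. To each
$j\in\cJ_m$ we attach sets of integers $U_i(j)\subset[0,j_i)$ with
$|U_1(j)|+|U_2(j)|=m$. Start with $\cJ_0=\{(0,0)\}$. Given $\cJ_m$, choose an
integer $M$ larger than all coordinates of its elements. Each $j\in\cJ_m$
has two successors. The first is $(j_1+M+1,j_2)$, with the sets
$\{M\}\cup(U_1(j)+M+1)$ and $U_2(j)$. The second is defined in the same way
with the coordinates exchanged.

Let $E_j\subset G^2$ be the set on which, for $i=1,2$, the digits of the
$i$th variable in positions $U_i(j)$ vanish. Put
\[
 f=\sum_{j\in\cJ_m}(r_{j_1}\otimes r_{j_2})\one_{E_j},\qquad
 \lambda=\widehat f .
\]
The $j$th summand has $2^m$ nonzero coefficients. They lie in $\Delta_j$ and
all equal $2^{-m}$. For $B\le j$ let $\nu(j,B)$ count the pairs $(i,u)$ with
$u\in U_i(j)$ and $u\ge B_i$. These coefficients are divided equally among
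$2^{\nu(j,B)}$ rectangles of $\cQ_B$. Thus
\[
 \sum_{Q\in\cQ_B}\lambda(Q)^2=R_m(B),\qquad
 R_m(B)=\sum_{j\in\cJ_m,\ j\ge B}2^{-\nu(j,B)} .
\]
If $B_1,B_2\le M$, then
$R_{m+1}(B)=\frac12R_m(0,B_2)+\frac12R_m(B_1,0)$. If $B_1>M$, only first
successors contribute, and $R_{m+1}(B)=R_m(B_1-M-1,B_2)$. The case $B_2>M$
is symmetric. By induction $R_m\le1$, so $F_1(\lambda)\le1$.

Let $e_m$ be the measure of $\bigcup_{j\in\cJ_m}E_j$. The unions over the
first and over the second successors each have measure $e_m/2$. They depend
on disjoint sets of digits and are therefore independent. Hence
$e_{m+1}=e_m-e_m^2/4$, which gives $1/e_{m+1}\ge1/e_m+1/4$ and
$e_m\le4/(m+4)$. Since $\sum_j|E_j|=1$,
\[
 \sum_n\lambda_n|\widehat f(n)|=\|f\|_2^2=1,\qquad
 \|f\|_{H^1_W}=\int\Bigl(\sum_j\one_{E_j}\Bigr)^{1/2}\le e_m^{1/2}. \qedhere
\]
\end{proof}

The sets $E_j$ are open subgroups of $G^2$. The torus has no proper open
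subgroups, so this example does not decide the case $q=1$ on the polydisc.

\end{document}
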